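\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\V}{\mathsf{V}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Pred}{\mathsf{P}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\sing}{\mathsf{sing}}
\newcommand{\atom}{\mathsf{atom}}
\newcommand{\num}[1]{\underline{#1}}

\title{Retraction Models are Complete\\ for the Calculus of Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the equational theory of the classical
domain-theoretic models of polymorphism, in which types are retractions
of a model of the untyped $\lambda$-calculus. Two terms of the same type
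have the same denotation exactly when they are $\beta\eta$-convertible.
The result covers the closure model, the finitary projection model and
the stable retraction model. It holds for the whole calculus of
constructions, hence for System F and F$_\omega$. The proof is
equational and applies to every model satisfying five simple axioms. It
needs no case distinction on semantic types, and it does not assume that
the product of types is injective. As a consequence we obtain a B\"ohm
theorem: identifying two inconvertible terms of the same type makes the
$\lambda$-calculus with a universal retraction inconsistent.
\end{abstract}

\section{Introduction}

A model of a typed $\lambda$-calculus is complete if the only equations
it validates are those of $\beta\eta$-conversion. For simple types,
Friedman \cite{friedman} proved that sets and functions form a complete
model, and general criteria were later given by Statman \cite{statman}
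and Simpson \cite{simpson}. System F has no set-theoretic model
\cite{reynolds}, so there one turns to domains. The oldest domain models
interpret a type as a retraction of a model of the untyped calculus: a
closure \cite{scott,mccracken}, a finitary projection \cite{abl} or, in
a later variant, any stable retraction \cite{berardi}. The first
non-syntactic model of System F known to be complete was a different and
more recent one, for which completeness was proved by Berardi and
Berline \cite{bb}. As far as we know, it has remained open whether any
of the retraction models is complete, and whether any domain model is
complete for F$_\omega$ or the calculus of constructions.

Here we answer both questions. All three retraction models are complete
for the calculus of constructions, at the level of terms, of type
constructors and of kinds.

\subsection{Specifying completeness}

We write $\Gamma\vdash t=u:A$ for $\beta\eta$-conversion and
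$\sem{t}\rho$ for the value of $t$ in an environment $\rho$. The
notation $\rho\models\Gamma$ says that $\rho$ gives each variable a
value of its declared type. For terms $t$ and $u$ of type $A$ in
$\Gamma$, our goal is the equivalence
\[
  \Gamma\vdash t=u:A
  \qquad\Longleftrightarrow\qquad
  \sem{t}\rho=\sem{u}\rho \text{ for all } \rho\models\Gamma .
\]
The implication from left to right is soundness, which is well known.
Completeness is the converse.

Types occur inside terms, so a complete model has to keep them apart as
well. If $f$ is a variable of type $\Pi X{:}{*}.\,C$, where $X$ is not
free in $C$, then $f\,A$ and $f\,B$ are convertible only if $A$ and $B$
are. This already rules out models which erase types, such as partial
equivalence relations.

\subsection{Completeness for simple types}

One proof for simple types, due to Berger and Schwichtenberg \cite{bs},
inverts evaluation. The base type is interpreted by a set containing
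codes of terms. By recursion on types one defines a function
\emph{unquote}, which turns a neutral term into a value, and a function
\emph{quote}, which turns a value into a normal form. At a function
type, the unquoted term $x$ is the function which quotes its argument,
appends it to $x$, and unquotes the result. Evaluating a term in the
environment of unquoted variables and then quoting gives its normal
form. Terms with equal values are therefore convertible.

\subsection{Completeness for retraction models}

Three things go wrong when we try this in a retraction model.

First, unquote at $\Pi X{:}{*}.\,X$ has to work for every semantic type
$X$, so the recursion on types would have to take place inside the
model. But all finitary projections lie below the identity, and all
closures lie below the greatest closure. In these models a continuous
map into a flat domain cannot take two different defined values on
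types. In particular there is no Boolean test for being a function type.

Second, the product of retractions is not injective. A function space
whose codomain has one point does not depend on its domain, and such
codomains do occur, because a quantifier ranges over all semantic types.

Third, we need values for neutral types $X\,t_1\ldots t_k$. They must
record their arguments, have room for the values of neutral terms, and
differ from the value of every syntactic product. The model has no
separate supply of base types for this. If the untyped model is
extensional, even the identity retraction is equal to its own function
space.

We deal with the first problem by dropping quote altogether. Values all
live in one untyped model, so an unquoted variable can store its
arguments as they are. We take an untyped term which collects a large
number of arguments, and apply the type of the variable to it. Since
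types are retractions, this yields a value of the right type.

For the second problem we show that the domain of a product can be read
off wherever its fibre is large enough, and that products which come
from the syntax have enough such fibres. For the third we use a variant
of the type $\Pi h.\,h\,s$, where $h$ ranges over all predicates on the
untyped model. This type determines $s$. It is a product, but its domain
is not the value of any type or kind in the environments we use, and
this distinguishes it from the syntactic products.

\subsection{Plan of the proof}

Section \ref{sec:meta} fixes notation for the untyped calculus, and
section \ref{sec:object} presents the calculus of constructions with the
syntactic results that we cite. In section \ref{sec:models} we
axiomatise retraction models and check the axioms for the three
classical examples.

In section \ref{sec:products} we study products in an arbitrary
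retraction model and define atoms, the values of neutral types. In
section \ref{sec:generic} we define a sequence of generic environments
and compute the values of neutral terms in them. Section \ref{sec:inj}
shows that the type formers are injective and disjoint in these
environments.

Section \ref{sec:complete} combines these results in an induction on
normal forms. It contains the completeness theorem (theorem
\ref{thm:main}) and the B\"ohm theorem (corollary \ref{cor:bohm}).

\subsection{Related work}

The closure model goes back to Scott \cite{scott} and McCracken
\cite{mccracken}. It was used for dependent types by Barendregt and
Rezus \cite{br} and by Cardelli \cite{cardelli}. The finitary projection
model is developed in \cite{abl}. Amadio and Longo \cite{al} introduced
an untyped calculus with a universal retraction, Berardi \cite{berardi}
gave a stable model of it, and Berline \cite{berline} studied such
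models further. The interpretation of types and terms that we use is the
one from these papers.

Completeness of System F for the class of all its models is obtained
from a term model \cite{bmm}. The closest result to ours is that of
Berardi and Berline \cite{bb}. They extend Friedman's argument to System
F, obtain sufficient conditions for completeness, and verify them for
the model of Barbanera and Berardi \cite{barbanera}, which has separate
domains of types and of terms. Coquand and Huber \cite{ch} and Carneiro
et al.\ \cite{carneiro} use finitary projections to prove adequacy and
inversion principles for dependent type theory. Their domain contains
codes for types, so that the product is injective by construction.

Interpreting variables by values which record their arguments is the
idea of \cite{bs}. Using a tupling term of large arity for this purpose
is taken from the proof of B\"ohm's theorem \cite{bohm}. Our final
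induction follows Coquand's way of comparing $\beta$-normal forms up to
$\eta$ \cite{coquand}.

\section{Metatheory and notation}
\label{sec:meta}

We reason classically. Let $D$ be a $\lambda$-model \cite[chapter
5]{barendregt} with at least two elements. Untyped $\lambda$-terms with
constants from $D$ denote elements of $D$, and $\beta$-conversion is
valid. If $M$ and $N$ have the same value for every value of $x$, then
$\lambda x.M=\lambda x.N$. We do not assume $\eta$. We write
\[
  \I:=\lambda x.x, \qquad
  \K:=\lambda x\,y.x, \qquad
  a\circ b:=\lambda x.a\,(b\,x).
\]

An element $a$ is a \emph{retraction} if $a\circ a=a$. In that case
$a=\lambda x.a\,x$, so two retractions which agree on all arguments are
equal. We write $d\in a$ for $a\,d=d$.

The element $\K$ is not a retraction. Otherwise $\K\,(\K\,d)=\K\,d$ and
hence $\K\,d=d$ for every $d$. Taking $d=\I$ and applying both sides to
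an arbitrary $e$ would give $\I=e$.

Pairs and lists are defined by
\[
  \langle d,e\rangle:=\lambda z.z\,d\,e, \qquad
  [\,]:=\I, \qquad
  [d_1,\ldots,d_k]:=\langle d_1,[d_2,\ldots,d_k]\rangle .
\]
Equal pairs have equal components. The Church numerals $\num{i}$ are
pairwise distinct in $D$, since their equality is $\lambda$-definable
and $D$ is not a singleton. The \emph{collector} with name $i$ and
capacity $n$ is
\[
  \C^n_i:=\lambda z_1\ldots z_n.\,[\num{i},z_1,\ldots,z_n].
\]
A partially applied collector determines everything it has received.

\begin{lemma}\label{lem:collector}
Let $k,l\le n$. If $\C^n_i\,d_1\ldots d_k=\C^n_j\,e_1\ldots e_l$, then
$i=j$, $k=l$ and $d_r=e_r$ for all $r$.
\end{lemma}
\begin{proof}
Assume $k\le l$ and apply both sides to $n-l$ copies of $\I$. If $k=l$,
we obtain two equal lists of the same length and are done. Otherwise put
$m:=l-k\ge1$. We obtain an equation of the form
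\[
  \lambda z_1\ldots z_m.\,\langle\num{i},M\rangle=\langle\num{j},e\rangle .
\]
For an arbitrary $c$, apply both sides to
$\lambda x\,y\,z_2\ldots z_m.\,\langle c,c\rangle$ and then to $m-1$
copies of $\I$. The left side becomes a pair with first component
$\num{i}$, and the right side becomes $\langle c,c\rangle$. Thus every
$c$ equals $\num{i}$, which is impossible.
\end{proof}

\section{Object theory}
\label{sec:object}

We use the calculus of constructions \cite{coc}, presented as a pure
type system \cite{cube} with typed $\beta\eta$-conversion. The sorts,
ranged over by $s$, are $*$ and $\square$. The terms are
\[
  t,u,A,B ::= x \mid s \mid \Pi x{:}A.\,B \mid \lambda x{:}A.\,t \mid t\,u .
\]
A context is extended by $x:A$ when $A$ has a sort as its type. For a
well-formed $\Gamma$, the typing rules are as follows.
\[
  \frac{}{\Gamma\vdash *:\square}
  \qquad
  \frac{(x:A)\text{ in }\Gamma}{\Gamma\vdash x:A}
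  \qquad
  \frac{\Gamma\vdash A:s \quad \Gamma,x{:}A\vdash B:s'}
       {\Gamma\vdash \Pi x{:}A.\,B:s'}
\]
\[
  \frac{\Gamma,x{:}A\vdash t:B}{\Gamma\vdash\lambda x{:}A.\,t:\Pi x{:}A.\,B}
  \qquad
  \frac{\Gamma\vdash t:\Pi x{:}A.\,B \quad \Gamma\vdash u:A}
       {\Gamma\vdash t\,u:B[u/x]}
  \qquad
  \frac{\Gamma\vdash t:A \quad \Gamma\vdash A=B:s}{\Gamma\vdash t:B}
\]
Conversion is the least typed congruence which is closed under
conversion of the type and contains the following two rules, where $x$
is not free in $t$ in the second.
\[
  \frac{\Gamma,x{:}A\vdash t:B \quad \Gamma\vdash u:A}
       {\Gamma\vdash(\lambda x{:}A.\,t)\,u=t[u/x]:B[u/x]}
  \qquad
  \frac{\Gamma\vdash t:\Pi x{:}A.\,B}
       {\Gamma\vdash t=\lambda x{:}A.\,t\,x:\Pi x{:}A.\,B}
\]
All rules for abstraction and application also have the two premises of
the formation rule for $\Pi x{:}A.\,B$, which we have left implicit. A
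\emph{type} is a term of type $*$, a \emph{kind} is a term of type
$\square$, and a \emph{classifier} is a type or a kind.

We rely on the standard metatheory of this calculus. It is developed for
untyped $\beta\eta$-conversion in \cite{geuvers}; see \cite{gw} for the
equivalence with typed conversion.
\begin{itemize}
\item Weakening, substitution and conversion in the context are
  admissible. Both sides of a derivable equation are well typed. The
  type of a term is $\square$ or a classifier. The typing rules can be
  inverted up to conversion.
\item The type of a term is unique up to conversion, and the sort of a
  classifier is unique.
\item Convertible products have convertible domains and codomains. A
  product is not convertible to a sort.
\item Every well-typed term is convertible to a $\beta$-normal one.
  Convertible terms have a common $\beta\eta$-reduct.
\item Every kind has the form $\Pi y_1{:}A_1\ldots\Pi y_k{:}A_k.\,*$.
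  The number $k$, called its \emph{arity}, is invariant under
  substitution and conversion.
\end{itemize}

From now on \emph{normal} means $\beta$-normal. A \emph{neutral} term is
a normal term of the form $x\,t_1\ldots t_k$. A normal classifier is
$*$, a product, or a neutral type. A well-typed normal term whose type
is not a sort is an abstraction or a neutral term.

A variable is a \emph{constructor variable} if it is declared with a
kind, and its arity is the arity of that kind. The other variables are
\emph{object variables}. A product has the same sort as its codomain, so
application does not change the sort of the type of a term. This has two
consequences.
\begin{itemize}
\item If $x\,t_1\ldots t_k$ has type $*$, then $x$ is a constructor
  variable of arity exactly $k$.
\item If $x\,t_1\ldots t_k$ has a neutral type, then $x$ is an object
  variable.
\end{itemize}

\section{Retraction models}
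\label{sec:models}

The product of a family of retractions is given by the combinator
\[
  \pi:=\lambda a\,b\,f\,x.\;b\,(a\,x)\,\big(f\,(a\,x)\big).
\]
A \emph{retraction model} is a $\lambda$-model $D$ with at least two
elements, together with an element $\V$ satisfying the following axioms.
We call the elements $a\in\V$ \emph{semantic types}.
\begin{enumerate}
\item[(R1)] Every semantic type is a retraction.
\item[(R2)] $\V\in\V$.
\item[(R3)] If $a\in\V$ and $b\,(a\,d)\in\V$ for all $d$, then
  $\pi\,a\,b\in\V$.
\item[(R4)] $\I\in\V$.
\item[(R5)] If $\V\,(h\,d)=\V\,(h\,e)$ for all $h$, then $d=e$.
\end{enumerate}
The first three axioms are those needed for soundness. The last two say
that $D$ itself is a type and that predicates separate its elements. By
(R1) and (R2), $\V$ is a retraction, so every $\V\,d$ is a semantic
type. As $\K$ is not a semantic type, we have $\V\ne\I$.

Axiom (R5) follows from the others whenever $D$ is a reflexive cpo, that
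is, a pointed cpo having its continuous function space as a retract.
Indeed, $\V$ takes the distinct values $\V$ and $\I$, so there is a $c$
with $\V\,c\ne\V\,\bot$. Let $d\ne e$, say $d\not\sqsubseteq e$. The
function which sends the elements below $e$ to $\bot$ and all others to
$c$ is continuous. It is therefore represented by some $h$, and
$\V\,(h\,d)\ne\V\,(h\,e)$.

The classical models are the following.
\begin{itemize}
\item \emph{Closures.} Let $D$ be the graph model $P\omega$. A closure
  is a retraction $a\sqsupseteq\I$. The closures are closed under
  products and are the fixed points of a closure $\V$
  \cite{scott,mccracken}.
\item \emph{Finitary projections.} Let $D$ be a non-trivial Scott domain
  having its function space as a projection. A finitary projection is a
  retraction $a\sqsubseteq\I$ with algebraic range. The finitary
  projections are closed under products and are the fixed points of a
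  finitary projection $\V$ \cite{abl}.
\item \emph{All retractions.} In Berardi's stable model there is a
  retraction $\V$ whose fixed points are all the retractions
  \cite{berardi}.
\end{itemize}
In the first two cases the cited results are (R1)--(R3). Axiom (R4) is
immediate, and (R5) holds because $D$ is a reflexive cpo. In the third
case the axioms follow just from the stated property of $\V$, whatever
the $\lambda$-model is. Axioms (R1), (R2) and (R4) are immediate. For
(R3), idempotence of $a$ and of each $b\,(a\,d)$ gives idempotence of
$\pi\,a\,b$. For (R5), every $\K\,d$ is a retraction, so $h:=\K$ gives
$\K\,d=\K\,e$ and hence $d=e$.

We now fix a retraction model. Terms are translated into untyped terms
by
\begin{align*}
  |x| &:= x, &
  |t\,u| &:= |t|\,|u|, &
  |s| &:= \V, \\
  |\lambda x{:}A.\,t| &:= (\lambda x.|t|)\circ|A|, &
  |\Pi x{:}A.\,B| &:= \pi\,|A|\,(\lambda x.|B|).
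\end{align*}
The value of $|t|$ in an environment $\rho$ is written $\sem{t}\rho$. It
depends only on the values of the free variables of $t$, and
$\sem{t[u/x]}\rho=\sem{t}\rho[x\mapsto\sem{u}\rho]$. We write
$\rho\models\Gamma$ if $\rho(x)\in\sem{A}\rho$ for each declaration
$x:A$ of $\Gamma$. The proof of soundness is recalled in appendix
\ref{app:sound}.

\begin{lemma}[Soundness]\label{lem:sound}
Let $\rho\models\Gamma$. If $\Gamma\vdash t:A$, then
$\sem{t}\rho\in\sem{A}\rho$. If $\Gamma\vdash t=u:A$, then
$\sem{t}\rho=\sem{u}\rho$.
\end{lemma}

We will need an explicit formula for the value of a kind
$A=\Pi y_1{:}A_1\ldots\Pi y_k{:}A_k.\,*$. Unfolding $\pi$ repeatedly
gives
\begin{equation}\label{eq:kind}
  \sem{A}\rho=\lambda f\,d_1\ldots d_k.\;\V\,(f\,d_1^A\ldots d_k^A),
\end{equation}
where the coerced arguments are defined in turn by
\[
  d_r^A:=\big(\sem{A_r}\rho[y_1\mapsto d_1^A,\ldots,
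  y_{r-1}\mapsto d_{r-1}^A]\big)\,d_r .
\]

\section{Products and atoms}
\label{sec:products}

This section does not involve the syntax. Whenever we write $\pi\,a\,b$,
we assume the hypotheses of (R3). We call $a$ the \emph{domain} and
$b\,(a\,d)$ the \emph{fibre} at $d$.

A semantic type $c$ is \emph{separating} if, for all $d$ and $e$,
\[
  c\,(f\,d)=c\,(f\,e)\text{ for all }f
  \qquad\text{implies}\qquad d=e .
\]
The type $\I$ is separating, as we see by taking $f=\I$. The type $\V$
is separating by (R5).

\begin{lemma}\label{lem:pi}\leavevmode
\begin{enumerate}
\item[(i)] If some fibre of $\pi\,a\,b$ is separating, then $\pi\,a\,b$
  is separating.
\item[(ii)] If $\pi\,a\,b=\pi\,a'\,b'$, then $b\,(a\,d)=b'\,(a'\,d)$ for
  all $d$. If this fibre is separating, then $a\,d=a'\,d$. In
  particular, if all fibres are separating, then $a=a'$.
\item[(iii)] If $\I\in\pi\,a\,b$, then $a=\I$.
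\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let the fibre $c$ at $d_0$ be separating, and suppose
$\pi\,a\,b\,(f\,d)=\pi\,a\,b\,(f\,e)$ for all $f$. Given $g$, take
$f:=\K\circ g$ and apply both sides to $d_0$. This gives
$c\,(g\,d)=c\,(g\,e)$. Since $g$ was arbitrary, $d=e$.

(ii) For all $f$ and $d$ we have
\[
  b\,(a\,d)\,\big(f\,(a\,d)\big)=b'\,(a'\,d)\,\big(f\,(a'\,d)\big).
\]
Taking $f=\K\,w$ shows that the two fibres agree on every $w$, so they
are the same retraction $c$. The equation now says that
$c\,(f\,(a\,d))=c\,(f\,(a'\,d))$ for all $f$. If $c$ is separating, this
gives $a\,d=a'\,d$.

(iii) The assumption gives $d=b\,(a\,d)\,(a\,d)$ for all $d$. The right
side does not change when $d$ is replaced by $a\,d$. Hence $a\,d=d$ for
all $d$.
\end{proof}

The type of predicates on $D$ is
\[
  \Pred:=\pi\,\I\,(\K\,\V)=\lambda h\,x.\,\V\,(h\,x).
\]
It is a semantic type by (R2)--(R4). We have $\Pred\,\I=\V\ne\I$,
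whereas $\I\,\I=\V\,\I=\I$. Thus $\I$, $\V$ and $\Pred$ are pairwise
distinct.

For $e$ in $D$ we define
\[
  \sing\,e:=\pi\,\Pred\,(\lambda h.\,h\,e),
  \qquad
  \atom\,e:=\pi\,\Pred\,\big(\K\,(\sing\,e)\big).
\]
The fibre of $\sing\,e$ at $h$ is $\V\,(h\,e)$, and every fibre of
$\atom\,e$ is $\sing\,e$. Both are therefore semantic types. We call the
types $\atom\,e$ \emph{atoms}. The outer product is there to make all
fibres separating, so that lemma \ref{lem:pi}(ii) determines the domain.
We abbreviate the constant predicate $\K\,\I$ by $\iota$.

\begin{lemma}\label{lem:atom}\leavevmode
\begin{enumerate}
\item[(i)] Every atom is separating, and so are all its fibres.
\item[(ii)] If $\atom\,e=\atom\,e'$, then $e=e'$.
\item[(iii)] $\atom\,e\,f\,\iota\,\iota=f\,\iota\,\iota$ for all $e$ and
  $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The fibre of $\sing\,e$ at $\iota$ is $\V\,\I=\I$, which is
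separating. Now apply lemma \ref{lem:pi}(i) twice.

(ii) By lemma \ref{lem:pi}(ii) we get $\sing\,e=\sing\,e'$, and then
$\V\,(h\,e)=\V\,(h\,e')$ for all $h$. We conclude by (R5).

(iii) By (R4) we have $\Pred\,\iota=\iota$. Hence
$\atom\,e\,f\,\iota\,\iota=\sing\,e\,(f\,\iota)\,\iota
=\iota\,e\,(f\,\iota\,\iota)=f\,\iota\,\iota$.
\end{proof}

\section{The generic environments}
\label{sec:generic}

Let $\Gamma$ be the context $x_1:A_1,\ldots,x_m:A_m$ and let $n$ be a
natural number. To each variable $x_i$ we assign an untyped \emph{seed}
\[
  c_i:=
  \begin{cases}
    \lambda z_1\ldots z_k.\,\atom\,[\num{i},z_1,\ldots,z_k]
      & \text{if $x_i$ is a constructor variable of arity $k$,}\\[2pt]
    \C^n_i & \text{if $x_i$ is an object variable.}
  \end{cases}
\]
A constructor variable takes a fixed number of arguments. An object
variable may take arbitrarily many, depending on how its quantifiers are
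instantiated, and this is the reason for the parameter $n$.

The \emph{generic environment} $\gamma^n_\Gamma$ unquotes each variable
by applying its classifier to its seed. It is defined from left to right
by
\[
  \gamma^n_\Gamma(x_i):=\big(\sem{A_i}\gamma^n_\Gamma\big)\,c_i .
\]
By soundness and induction on $i$, each $\sem{A_i}\gamma^n_\Gamma$ is a
retraction, so $\gamma^n_\Gamma\models\Gamma$. If $\Delta$ extends
$\Gamma$, then $\gamma^n_\Delta$ extends $\gamma^n_\Gamma$. We write
just $\gamma$ when the indices are clear.

The defining equation propagates from variables to neutral terms.

\begin{lemma}\label{lem:neutral}
If $\Gamma\vdash x_i\,t_1\ldots t_k:A$, then
\[
  \sem{x_i\,t_1\ldots t_k}\gamma
  =\big(\sem{A}\gamma\big)\,
   \big(c_i\,(\sem{t_1}\gamma)\ldots(\sem{t_k}\gamma)\big).
\]
If $A$ is $*$, this value is
$\atom\,[\num{i},\sem{t_1}\gamma,\ldots,\sem{t_k}\gamma]$.
\end{lemma}
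\begin{proof}
We use induction on $k$. For $k=0$, the classifier $A$ is convertible to
$A_i$, and the claim follows from the definition of $\gamma$ and
soundness.

For $k>0$, inversion gives $x_i\,t_1\ldots t_{k-1}:\Pi y{:}B.\,B'$ and
$t_k:B$, with $A$ convertible to $B'[t_k/y]$. Write
$\sem{\Pi y{:}B.\,B'}\gamma=\pi\,a\,b$, and put $d:=\sem{t_k}\gamma$ and
$f:=c_i\,(\sem{t_1}\gamma)\ldots(\sem{t_{k-1}}\gamma)$. Soundness gives
$a\,d=d$ and $b\,d=\sem{A}\gamma$. By the induction hypothesis, the
value of the whole term is
$\pi\,a\,b\,f\,d=b\,d\,(f\,d)$, as required.

If $A$ is $*$, then $x_i$ is a constructor variable of arity $k$. Its
seed applied to $k$ arguments is the stated atom, and $\V$ fixes atoms.
\end{proof}

\section{Injectivity and disjointness of type formers}
\label{sec:inj}

To recover the domain of a product we have to evaluate its fibres at
arguments which are not generic. So we first work with a larger class of
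environments.

We call $\rho\models\Gamma$ \emph{rich} if, for each constructor
variable $x$ of arity $k$ in $\Gamma$ and all $d_1,\ldots,d_k$, the
semantic type $\rho(x)\,d_1\ldots d_k$ is separating. By equation
\eqref{eq:kind} and lemma \ref{lem:atom}(i), the generic environments
are rich.

Let $\rho\models\Gamma$ be rich, let $A$ be a classifier in $\Gamma$,
and put $a:=\sem{A}\rho$. Then $\rho[x\mapsto a\,f]$ is a rich
environment for $\Gamma,x{:}A$ in each of the following cases. The last
two follow from \eqref{eq:kind}.
\begin{enumerate}
\item[(E1)] $A$ is a type and $f$ is arbitrary.
\item[(E2)] $A$ is a kind of arity $k$ and
  $f=\lambda z_1\ldots z_k.\,\I$.
\item[(E3)] $A$ is a kind of arity $k$ and
  $f=\lambda z_1\ldots z_k.\,\atom\,[z_1,\ldots,z_k]$.
\end{enumerate}

\begin{lemma}\label{lem:rich}
The value of a classifier in a rich environment is separating.
\end{lemma}
\begin{proof}
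By normalisation and soundness we may assume that the classifier is
normal. We use induction on it, for all contexts and rich environments
at once. The value of $*$ is $\V$, which is separating. A neutral type
is a fully applied constructor variable, so its value is separating by
the definition of richness. For $\Pi x{:}A.\,B$, choose $f$ as in (E1)
or (E2). The fibre at $f$ is the value of $B$ in a rich environment, so
it is separating by the induction hypothesis. Lemma \ref{lem:pi}(i)
finishes the proof.
\end{proof}

We can now prove injectivity. We do not assume that the two products, or
their domains, have the same sort.

\begin{lemma}\label{lem:inj}
Let $\Pi x{:}A.\,B$ and $\Pi x{:}A'.\,B'$ be classifiers in $\Gamma$
with the same value in a rich environment $\rho$. Then
$\sem{A}\rho=\sem{A'}\rho$, and
$\sem{B}\rho[x\mapsto d]=\sem{B'}\rho[x\mapsto d]$ for all
$d\in\sem{A}\rho$.
\end{lemma}
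\begin{proof}
Put $a:=\sem{A}\rho$ and $a':=\sem{A'}\rho$. The second claim follows
from the first by lemma \ref{lem:pi}(ii), so we prove $a=a'$. By lemmas
\ref{lem:rich} and \ref{lem:pi}(ii), we have $a\,f=a'\,f$ whenever
$\rho[x\mapsto a\,f]$ is rich for $\Gamma,x{:}A$.

If $A$ is a type, this holds for every $f$ by (E1), so $a=a'$. The case
where $A'$ is a type is symmetric. It remains to consider two kinds, say
of arities $k\le k'$.

Suppose $k<k'$, and take $f$ as in (E2). By \eqref{eq:kind} we have
$a\,f\,d_1\ldots d_k=\I$, and so
\[
  a'\,f\,d_1\ldots d_{k'}=a\,f\,d_1\ldots d_{k'}
  =d_{k+1}\,d_{k+2}\ldots d_{k'}
\]
for all $d_1,\ldots,d_{k'}$. By \eqref{eq:kind} for $A'$, the left side
is always a semantic type. But for
$d_{k+1}:=\lambda z_{k+2}\ldots z_{k'}.\,\K$ the right side is $\K$,
which is not one. Hence $k=k'$.

Now take $f$ as in (E3) and apply $a\,f=a'\,f$ to arbitrary
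$d_1,\ldots,d_k$. We obtain
\[
  \atom\,[d_1^A,\ldots,d_k^A]=\atom\,[d_1^{A'},\ldots,d_k^{A'}].
\]
By lemma \ref{lem:atom}(ii), $d_r^A=d_r^{A'}$ for each $r$. So the two
kinds coerce their arguments in the same way, and \eqref{eq:kind} gives
$a=a'$.
\end{proof}

Disjointness needs a generic environment, because a merely rich one may
assign a product to a type variable.

\begin{lemma}\label{lem:disj}
Let $A$ be a normal classifier in $\Gamma$ and put
$a:=\sem{A}\gamma^n_\Gamma$.
\begin{enumerate}
\item[(i)] $a\ne\I$.
\item[(ii)] $a\ne\Pred$.
\item[(iii)] $a=\V$ if and only if $A$ is $*$.
\item[(iv)] $a$ is an atom if and only if $A$ is neutral.
\end{enumerate}
\end{lemma}
\begin{proof}
If $A$ is $*$, then $a=\V$, which differs from $\I$ and $\Pred$. It is
not an atom either: $\I\in\V$, so lemma \ref{lem:pi}(iii) would give
$\Pred=\I$. All four claims hold in this case.

Otherwise $a$ has the form $\pi\,a_1\,b$. If $A$ is neutral, then $a$ is
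an atom by lemma \ref{lem:neutral}, and we take $a_1=\Pred$. If $A$ is
$\Pi x{:}A_1.\,B$, we take $a_1=\sem{A_1}\gamma$. We argue by induction
on $A$, so in the second case we may use (i) and (ii) for $A_1$. In both
cases $a_1\ne\I$.

By lemma \ref{lem:pi}(iii), $\I\notin a$. So $a$ is neither $\I$ nor
$\V$, which proves (i) and (iii). All fibres of
$\Pred=\pi\,\I\,(\K\,\V)$ are separating, so $a=\Pred$ would give
$a_1=\I$ by lemma \ref{lem:pi}(ii). This proves (ii).

For (iv), suppose that $A$ is $\Pi x{:}A_1.\,B$ and $a$ is an atom. All
fibres of an atom are separating, so lemma \ref{lem:pi}(ii) gives
$\sem{A_1}\gamma=\Pred$. This contradicts (ii) for $A_1$.
\end{proof}

\section{Completeness and its consequences}
\label{sec:complete}

For terms $t$ and $u$ in $\Gamma$, write $t\approx_\Gamma u$ if
\[
  \sem{t}\gamma^n_\Gamma=\sem{u}\gamma^n_\Gamma
  \quad\text{for infinitely many } n .
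\]
This formulation lets us discard, at each step of the following
induction, the finitely many $n$ for which the collectors are too small.

\begin{lemma}\label{lem:main}
Let $t$ and $u$ be normal, with $\Gamma\vdash t:A$ and
$\Gamma\vdash u:A'$. Assume that $A$ and $A'$ are identical or are both
sorts. If $t\approx_\Gamma u$, then $A$ and $A'$ are identical and
$\Gamma\vdash t=u:A$.
\end{lemma}
\begin{proof}
Let variables and sorts have size $1$. The size of an application is the
sum of the sizes of its two parts. The size of an abstraction or product
is one more than the sum of the sizes of its domain and its body. We use
induction on the sum of the sizes of $t$ and $u$, for all contexts at
once.

\medskip\noindent
\emph{Classifiers.} Suppose that $A$ and $A'$ are sorts. By lemma
\ref{lem:disj}(iii) and (iv), the terms $t$ and $u$ are both $*$, both
neutral, or both products. In the first case there is nothing to prove.
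In the second case both sorts are $*$, and we continue with the case of
neutral terms below.

So let $t$ be $\Pi x{:}B.\,C$ and let $u$ be $\Pi x{:}B'.\,C'$. Lemma
\ref{lem:inj} gives $B\approx_\Gamma B'$. By the induction hypothesis,
$B$ and $B'$ have the same sort and are convertible. Hence $C$ and $C'$
are both classifiers in $\Delta:=\Gamma,x{:}B$, of sorts $A$ and $A'$.
The second part of lemma \ref{lem:inj}, used at $d=\gamma^n_\Delta(x)$,
gives $C\approx_\Delta C'$. By the induction hypothesis, $A$ and $A'$
are the same sort and $C$ is convertible to $C'$. We conclude by
congruence.

\medskip\noindent
\emph{Abstractions.} If the common type $A$ is not a sort, then each of
$t$ and $u$ is an abstraction or is neutral. Suppose that one of them is
an abstraction, say $t$ is $\lambda x{:}B.\,t'$. Put
$\Delta:=\Gamma,x{:}B$. By inversion, $\Delta\vdash t':C$ for some $C$
such that $A$ is convertible to $\Pi x{:}B.\,C$.

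Let $u'$ be the body of $u$ if $u$ is an abstraction, and let it be
$u\,x$ if $u$ is neutral. Then $u'$ is normal, and
\[
  \Delta\vdash t\,x=t':C, \qquad \Delta\vdash u\,x=u':C .
\]
When $u$ is an abstraction, the second equation uses the syntactic
injectivity of products and conversion in the context. From
$t\approx_\Gamma u$ we get $t\,x\approx_\Delta u\,x$, and hence
$t'\approx_\Delta u'$ by soundness. The size of $t$ has dropped by at
least $2$ and the size of $u$ has grown by at most $1$. So the induction
hypothesis gives $\Delta\vdash t'=u':C$, and $\Gamma\vdash t=u:A$
follows by congruence and $\eta$.

\medskip\noindent
\emph{Neutral terms.} Let $t$ be $x_i\,t_1\ldots t_k$ and let $u$ be
$x_j\,u_1\ldots u_l$, both of type $A$. We first show that
\begin{equation}\label{eq:spine}
  i=j, \qquad k=l, \qquad t_r\approx_\Gamma u_r \text{ for all } r .
\end{equation}
Choose a normal form $\Pi y_1{:}B_1\ldots\Pi y_m{:}B_m.\,G$ of $A$,
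where $G$ is $*$ or a neutral type. Let $\Delta$ be $\Gamma$ extended by
the declarations $y_r:B_r$. The terms $t\,y_1\ldots y_m$ and
$u\,y_1\ldots y_m$ have type $G$ in $\Delta$. Fix $n\ge\max(k,l)+m+2$
such that $t$ and $u$ have the same value in $\gamma^n_\Gamma$, and put
$\gamma:=\gamma^n_\Delta$. Let $\vec d$ be the sequence of values of
$t_1,\ldots,t_k,y_1,\ldots,y_m$ in $\gamma$, and let $\vec e$ be that of
$u_1,\ldots,u_l,y_1,\ldots,y_m$.

If $G$ is $*$, lemma \ref{lem:neutral} gives
$\atom\,[\num{i},\vec d\,]=\atom\,[\num{j},\vec e\,]$. The two lists are
equal by lemma \ref{lem:atom}(ii), so $i=j$. Both $k+m$ and $l+m$ are
then the arity of $x_i$. Thus $k=l$ and $\vec d=\vec e$.

If $G$ is neutral, then $x_i$ and $x_j$ are object variables and
$\sem{G}\gamma$ is an atom, say $\atom\,w$. Lemma \ref{lem:neutral}
gives
\[
  \atom\,w\,(\C^n_i\,\vec d\,)=\atom\,w\,(\C^n_j\,\vec e\,).
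\]
We apply both sides to $\iota$ twice. By lemma \ref{lem:atom}(iii),
$\C^n_i\,\vec d\,\iota\,\iota=\C^n_j\,\vec e\,\iota\,\iota$. Our choice
of $n$ allows us to use lemma \ref{lem:collector}, which gives $i=j$,
$k=l$ and $\vec d=\vec e$.

There were infinitely many choices of $n$, so \eqref{eq:spine} is
proved. We now show, for $r=0,\ldots,k$ in turn, that
$x_i\,t_1\ldots t_r$ and $x_i\,u_1\ldots u_r$ are convertible at a
common type. For $r=0$ this is reflexivity. If it holds for $r-1$, then
$t_r$ and $u_r$ have a common type, by inversion, uniqueness of types
and the syntactic injectivity of products. They are smaller than $t$ and
$u$, so they are convertible by \eqref{eq:spine} and the induction
hypothesis. Congruence gives the claim for $r$. For $r=k$, uniqueness of
types gives $\Gamma\vdash t=u:A$.
\end{proof}

\begin{theorem}[Completeness]\label{thm:main}
Let $\Gamma\vdash t:A$ and $\Gamma\vdash u:A$ in the calculus of
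constructions. In every retraction model the following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma\vdash t=u:A$.
\item[(ii)] $\sem{t}\rho=\sem{u}\rho$ for all $\rho\models\Gamma$.
\item[(iii)] $\sem{t}\gamma^n_\Gamma=\sem{u}\gamma^n_\Gamma$ for
  infinitely many $n$.
\end{enumerate}
In particular, the closure model, the finitary projection models and the
stable retraction model are complete.
\end{theorem}
\begin{proof}
Soundness gives (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii)
holds because $\gamma^n_\Gamma\models\Gamma$. For (iii) $\Rightarrow$
(i), replace $t$ and $u$ by normal forms. By soundness this does not
change their values, so lemma \ref{lem:main} applies. The axioms were
checked for the three kinds of model in section \ref{sec:models}.
\end{proof}

The theorem includes the cases where $A$ is a sort or a kind. For
example, two closed types of System F denote the same closure of
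$P\omega$ only if they are equal up to renaming of bound variables.

Completeness also descends to System F, to F$_\omega$ and to the other
systems of the $\lambda$-cube. Their terms are terms of the calculus of
constructions and have the same interpretation there. If two of them, of
the same type, are equal in a retraction model, then they are
convertible by the theorem, and so they have a common
$\beta\eta$-reduct.

Since the proof does not use an order on $D$, we can apply it to term
models as well. Extend the untyped $\lambda$-calculus by a constant
$\V$. A \emph{theory with a universal retraction} is a set of equations
which is closed under the rules of the $\lambda\beta$-calculus and under
\[
  \V\circ\V=\V, \qquad
  (\V\,x)\circ(\V\,x)=\V\,x, \qquad
  \frac{M\circ M=M}{\V\,M=M}.
\]
The least such theory is the calculus of Amadio and Longo \cite{al}. It
is consistent, that is, it does not contain all equations, because it
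holds in Berardi's model.

\begin{corollary}[B\"ohm theorem]\label{cor:bohm}
Let $\Gamma\vdash t:A$ and $\Gamma\vdash u:A$ be inconvertible. Every
theory with a universal retraction which contains $|t|=|u|$ is
inconsistent.
\end{corollary}
\begin{proof}
Suppose that such a theory is consistent. Its open term model is a
$\lambda$-model \cite[chapter 5]{barendregt} with at least two elements.
In it, $\V$ is a retraction whose fixed points are exactly the
retractions. By section \ref{sec:models} it is a retraction model. The
theory is closed under substitution, so $\sem{t}\rho=\sem{u}\rho$ for
every $\rho$. Theorem \ref{thm:main} makes $t$ and $u$ convertible, a
contradiction.
\end{proof}

\section{Conclusions and further work}

Interpreting types as retractions identifies nothing beyond
$\beta\eta$-conversion in the calculus of constructions. The choice
between closures, projections and arbitrary retractions makes no
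difference, and neither does the choice of the untyped model. Besides
the axioms needed for soundness, we only used that the whole model is a
type and that predicates separate its elements.

Retraction models also interpret $*:*$, and hence hierarchies of
universes. Our theorem does not cover these calculi. We used that the
declaration of a variable tells us whether its applications can be
types, and after how many arguments. With universes, a variable
$x:\Pi X{:}{*}.\,X$ gives a type when applied to $*$ and a function when
applied to a product. Its seed would have to act as an atom in the first
case and as a collector in the second. We do not know whether such seeds
exist in every retraction model.

We also used a sequence of generic environments for each context. It
would be interesting to know for which models a single environment
separates all inconvertible terms.

\begin{thebibliography}{99}

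\bibitem{abl}
R.~Amadio, K.~B. Bruce and G.~Longo.
The finitary projection model for second order lambda calculus and
solutions to higher order domain equations.
In \emph{Logic in Computer Science}, 1986.

\bibitem{al}
R.~Amadio and G.~Longo.
Type-free compiling of parametric types.
In \emph{Formal Description of Programming Concepts III}. Elsevier, 1987.

\bibitem{barbanera}
F.~Barbanera and S.~Berardi.
A full continuous model of polymorphism.
\emph{Theoretical Computer Science}, 290, 2003.

\bibitem{barendregt}
H.~Barendregt.
\emph{The Lambda Calculus: Its Syntax and Semantics}.
Revised edition, North-Holland, 1984.

\bibitem{cube}
H.~Barendregt.
Lambda calculi with types.
In \emph{Handbook of Logic in Computer Science}, volume~2.
Oxford University Press, 1992.

\bibitem{br}
H.~Barendregt and A.~Rezus.
Semantics for classical AUTOMATH and related systems.
\emph{Information and Control}, 59, 1983.

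\bibitem{berardi}
S.~Berardi.
Retractions on dI-domains as a model for Type:Type.
\emph{Information and Computation}, 94:204--231, 1991.

\bibitem{bb}
S.~Berardi and C.~Berline.
$\beta\eta$-complete models for System F.
\emph{Mathematical Structures in Computer Science}, 12, 2002.

\bibitem{bs}
U.~Berger and H.~Schwichtenberg.
An inverse of the evaluation functional for typed $\lambda$-calculus.
In \emph{Logic in Computer Science}, pages 203--211, 1991.

\bibitem{berline}
C.~Berline.
R\'etractions et interpr\'etation interne du polymorphisme: le
probl\`eme de la r\'etraction universelle.
\emph{RAIRO Informatique Th\'eorique et Applications}, 26(1):59--91, 1992.

\bibitem{bohm}
C.~B\"ohm.
Alcune propriet\`a delle forme $\beta$-$\eta$-normali nel
$\lambda$-$K$-calcolo.
Pubblicazioni dell'Istituto per le Applicazioni del Calcolo 696, 1968.

\bibitem{bmm}
K.~B. Bruce, A.~R. Meyer and J.~C. Mitchell.
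The semantics of second-order lambda calculus.
\emph{Information and Computation}, 85, 1990.

\bibitem{cardelli}
L.~Cardelli.
A polymorphic $\lambda$-calculus with Type:Type.
Research Report 10, DEC Systems Research Center, 1986.

\bibitem{carneiro}
M.~Carneiro, T.~Coquand, A.~Frabetti Mathieu, M.~Lennon-Bertrand,
P.-A. Melli\`es and S.~Weirich.
Definitional inversion, without normalisation.
arXiv:2607.13662, 2026.

\bibitem{coquand}
T.~Coquand.
An algorithm for testing conversion in type theory.
In \emph{Logical Frameworks}. Cambridge University Press, 1991.

\bibitem{ch}
T.~Coquand and S.~Huber.
An adequacy theorem for dependent type theory.
\emph{Theory of Computing Systems}, 63, 2019.

\bibitem{coc}
T.~Coquand and G.~Huet.
The calculus of constructions.
\emph{Information and Computation}, 76, 1988.

\bibitem{friedman}
H.~Friedman.
Equality between functionals.
In \emph{Logic Colloquium}, Lecture Notes in Mathematics 453.
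Springer, 1975.

\bibitem{geuvers}
H.~Geuvers.
\emph{Logics and Type Systems}.
PhD thesis, University of Nijmegen, 1993.

\bibitem{gw}
H.~Geuvers and B.~Werner.
On the Church--Rosser property for expressive type systems and its
consequences for their metatheoretic study.
In \emph{Logic in Computer Science}, pages 320--329, 1994.

\bibitem{mccracken}
N.~McCracken.
\emph{An Investigation of a Programming Language with a Polymorphic Type
Structure}.
PhD thesis, Syracuse University, 1979.

\bibitem{reynolds}
J.~C. Reynolds.
Polymorphism is not set-theoretic.
In \emph{Semantics of Data Types}, LNCS 173. Springer, 1984.

\bibitem{scott}
D.~Scott.
Data types as lattices.
\emph{SIAM Journal on Computing}, 5, 1976.

\bibitem{simpson}
A.~K. Simpson.
Categorical completeness results for the simply-typed lambda-calculus.
In \emph{Typed Lambda Calculi and Applications}, LNCS 902. Springer, 1995.

\bibitem{statman}
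R.~Statman.
Completeness, invariance and $\lambda$-definability.
\emph{Journal of Symbolic Logic}, 47, 1982.

\end{thebibliography}

\appendix
\section{Soundness}
\label{app:sound}

The two claims of lemma \ref{lem:sound} are proved together by induction
on derivations. The rule $*:\square$ holds by (R2) and the variable rule
by the definition of $\rho\models\Gamma$. The conversion rules and the
rules of an equivalence relation follow directly from the induction
hypotheses.

In the rules concerning $\Pi x{:}A.\,B$, write its value as
$\pi\,a\,b$. The premise for $A$ gives $a\in\V$, so $a$ is a retraction
and $\rho_d:=\rho[x\mapsto a\,d]$ satisfies $\Gamma,x{:}A$ for every
$d$. The premise for $B$ then gives $b\,(a\,d)=\sem{B}\rho_d\in\V$.
\begin{itemize}
\item \emph{Formation} is (R3).
\item \emph{Abstraction.} The value $f$ of $\lambda x{:}A.\,t$ satisfies
  $f=\lambda x.f\,x$ and $f\,(a\,d)=f\,d=\sem{t}\rho_d$. By the
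  induction hypothesis, $b\,(a\,d)$ fixes this element. Hence
  $\pi\,a\,b\,f=f$.
\item \emph{Application.} If $f\in\pi\,a\,b$ and $d\in a$, then
  $f\,d=\pi\,a\,b\,f\,d=b\,d\,(f\,d)$. For $d=\sem{u}\rho$, the type
  $b\,d$ is $\sem{B[u/x]}\rho$.
\item \emph{The $\beta$-rule.} For $d=\sem{u}\rho$ we have $a\,d=d$. So
  the value of the redex is $\sem{t}\rho[x\mapsto d]=\sem{t[u/x]}\rho$.
\item \emph{The $\eta$-rule.} If $f=\pi\,a\,b\,f$, then
  $f=\lambda x.f\,x$. Since $a$ is idempotent, also $f\,(a\,d)=f\,d$ for
  all $d$. Hence $f=f\circ a$, which is the value of the
  $\eta$-expansion.
\item \emph{Congruence} for application is immediate. The value of a
  product or an abstraction is determined by $a$ and the values of its
  body in the environments $\rho_d$. These agree on the two sides by the
  induction hypotheses.
\end{itemize}

\end{document}
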